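\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title{Stable irrationality of cyclic covers\\ without resolving singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Starting from Koll\'ar's differential form in characteristic $p$, we give a
short, self-contained proof of a theorem of Colliot-Th\'el\`ene and Pirutka:
for $p$ prime, $n\geq 3$ and $mp\geq n+1$, the cover $y^p=f(x_0,\ldots,x_n)$
of $\PP^n_{\CC}$ defined by a very general form $f$ of degree $mp$ is stably
irrational. One estimate of orders of vanishing on a rational curve replaces
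the resolution of singularities. The proof uses no Chow groups, and it is the
same for all $p$ and $n$. It also shows that $f=\sum x_i^{mp-1}x_{i+1}$ is
always an example over $\QQ$.

\smallskip\noindent
{\it Keywords}: stable rationality, $R$-equivalence, differential forms,
cyclic covers.
\end{abstract}

\section{Introduction}

An integral variety is \emph{stably rational} if its product with some
projective space is rational. Voisin \cite{V} showed how to disprove stable
rationality by degenerating to a singular variety. Colliot-Th\'el\`ene and
Pirutka \cite{CTPq} recast her method in terms of the Chow group $CH_0$ and
allowed degenerations to positive characteristic. Totaro \cite{T} combined it
with the differential forms that Koll\'ar \cite{K95} had found on inseparable
covers. In this note the role of $CH_0$ is played by a more elementary notion,
due to Manin.

\begin{defi}
Let $X$ be a projective scheme over a field $L$. \emph{$R$-equivalence} is the
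equivalence relation on $X(L)$ generated by $\varphi(a)\sim\varphi(b)$, for all
$L$-morphisms $\varphi:\PP^1_L\to X$ and all $a,b\in\PP^1(L)$. If $X$ is
defined over a subfield of $L$, we apply this to $X_L$.
\end{defi}

We reprove the main theorem of \cite{CTP} (Theorem 4.1 there), in the following
form (Theorem \ref{main}).

\begin{theo}\label{intro}
Fix a prime $p$ and integers $n\geq3$ and $m$ with $mp\geq n+1$. For a very
general complex form $f$ of degree $mp$, the cyclic cover
$X:y^p=f(x_0,\ldots,x_n)$ of $\PP^n_{\CC}$ is smooth and not stably rational.
The same holds when $f$ is the form
\begin{equation}\label{klein}
g=x_0^{mp-1}x_1+x_1^{mp-1}x_2+\cdots+x_n^{mp-1}x_0 .
\end{equation}
If moreover $m(p-1)<n+1$, these covers are Fano varieties.
\end{theo}

The examples over number fields in \cite{CTP} come from a general choice of
coefficients. Here they are explicit and defined over $\QQ$.

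The proof in \cite{CTP} reduces $X$ to an inseparable cover $Y$ in
characteristic $p$. It puts the singularities of a general such $Y$ in normal
form and resolves them, in four cases, checking that the exceptional fibres are
universally $CH_0$-trivial. It then invokes three theorems: the extension of
Koll\'ar's form to the resolution, Totaro's vanishing theorem for forms on
universally $CH_0$-trivial varieties, and the specialization theorem of
\cite{CTPq}. Okada \cite{O} treats covers of any degree along the same lines,
with further resolutions. Schreieder \cite{S21} uses unramified cohomology
instead. His bound is much better for $p$ fixed and $n$ large, but it does not
contain Theorem \ref{intro}; for instance, it requires $m\geq3$.

We keep Koll\'ar's degeneration and his form $\omega$, and use none of the
other steps. If $X$ were stably rational, a chain of rational curves over
$k(Y)$ would join the generic point of $Y$ to a constant point. The value of
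$\omega$ is nonzero at the first point and zero at the second. So it is enough
to show that this value is constant along every rational curve,
\emph{including those that meet the singular points of $Y$}. That is Lemma
\ref{key}, the new step. All it needs to know about the singularities is that
they are isolated and that the Jacobian ideal contains two local coordinates.

The other ideas have earlier sources. That $R$-equivalence can replace $CH_0$
in the specialization method was remarked in \cite{CTPq} and developed by
Colliot-Th\'el\`ene in \cite{CT}, where it is also combined with differential
forms; see also \cite[\S8]{HS}. This is the closest earlier work in method. To
our knowledge, however, earlier applications of Koll\'ar's form to stable
rationality all go through a resolution. The principle that no explicit
resolution is needed when the obstruction vanishes over the singular locus is
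due to Schreieder, in the setting of unramified cohomology \cite{S19a,S19b}.
The use of the Klein polynomial \eqref{klein} in Koll\'ar's construction goes
back to Rosenberg's explicit non-ruled Fano varieties \cite{R}. No result of
these papers is assumed below.

\section{$R$-equivalence on projective varieties}

The three lemmas of this section are essentially known. We include their
proofs, which need no smoothness assumption.

\begin{lem}\label{line}
Let $X$ be a stably rational integral projective variety over $\CC$, and let
$F=\CC(X)$. Then the generic point $\xi\in X(F)$ is $R$-equivalent to a point
of $X(\CC)\subset X(F)$.
\end{lem}

\begin{proof}
Let $V\subset X\times\PP^r$ be a nonempty open set isomorphic to an open subset
of an affine space, and let $(x,z)\in V(\CC)$. Since $V$ meets $X\times\{z\}$,
we have $(\xi,z)\in V(F)$. Join $(x,z)$ to $(\xi,z)$ by a line in the affine
space and project to $X$. This gives a rational map
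$\PP^1_F\dashrightarrow X_F$ taking the values $x$ and $\xi$ at two $F$-points.
It extends to a morphism because $X$ is projective.
\end{proof}

For discrete valuations the next statement is due to Madore \cite{M} and
Koll\'ar \cite{K04}. When the value group is $\QQ$, it can be read off a Newton
polygon.

\begin{lem}\label{newton}
Let $v:F^*\to\QQ$ be a surjective valuation on a field $F$, with ring $B$ and
residue field $K$. Let $\mathcal X\subset\PP^r_B$ be a closed subscheme. Then
the reduction map $\mathcal X(F)\to\mathcal X(K)$ sends $R$-equivalent points
to $R$-equivalent points.
\end{lem}

\begin{proof}
For a nonzero vector $a\in F^{r+1}$, let $v(a)$ be the least valuation of its
entries. The point $[a]\in\PP^r(F)$ is reduced by scaling $a$ so that $v(a)=0$
and then reducing the entries. It suffices to compare the reductions of
$\varphi(0)$ and $\varphi(\infty)$ for a morphism
$\varphi:\PP^1_F\to\mathcal X_F$. Write
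$$\varphi(t)=[a_0+a_1t+\cdots+a_\ell t^\ell],\qquad a_j\in F^{r+1},\quad
a_0,a_\ell\neq0,$$
so that $\varphi(0)=[a_0]$ and $\varphi(\infty)=[a_\ell]$.

Consider the lower convex hull of the points $(j,v(a_j))$ with $a_j\neq0$. Take
one of its sides, and let $i<i'$ be the abscissas of its ends. As $v$ is onto
$\QQ$, this side lies on the graph of $j\mapsto v(b)-jv(c)$ for some
$b,c\in F^*$. The vector polynomial $b^{-1}\sum_j a_j(ct)^j$ then has
coefficients in $B^{r+1}$, and it satisfies the homogeneous equations of
$\mathcal X$. Its reduction has lowest term in degree $i$ and highest term in
degree $i'$. This reduction therefore defines a morphism
$\PP^1_K\to\mathcal X_K$ that sends $0$ and $\infty$ to the reductions of
$[a_i]$ and $[a_{i'}]$. The successive sides give the required chain.
\end{proof}

In the next lemma, and from then on, differentials are taken over the small
field $k$, not over $K$.

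\begin{lem}\label{const}
Let $K/k$ be a finitely generated field extension and let $q\geq1$. The sheaf
$\Omega^q_{\PP^1_K/k}$ is locally free. If $\alpha$ is a global section of it,
then $a^*\alpha\in\Omega^q_{K/k}$ is the same for all $a\in\PP^1(K)$.
\end{lem}

\begin{proof}
Since $\PP^1_K=\PP^1_k\times_k\operatorname{Spec}K$, we have
$$\Omega^q_{\PP^1_K/k}\simeq\bigl(\OO\otimes_K\Omega^q_{K/k}\bigr)\oplus
\bigl(\OO(-2)\otimes_K\Omega^{q-1}_{K/k}\bigr).$$
So every global section is pulled back from $\Omega^q_{K/k}$.
\end{proof}

\section{Inseparable covers and differential forms}

Fix $p,n,m$ as in Theorem \ref{intro} and put $N=mp$, so that $N\geq n+1\geq4$.
The cyclic cover attached to a form $f$ of degree $N$ is the hypersurface
$y^p=f$ in $\PP(m,1,\ldots,1)$. It is finite over $\PP^n$, and it is embedded
in a projective space by $y$ and the monomials of degree $m$ in the $x_i$.

In this section $k$ is an algebraically closed field of characteristic $p$, and
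$\pi:Y\to\PP^n_k$ is the cover $y^p=g$, with $g$ as in \eqref{klein}. The
transition functions of $\OO(N)$ are $p$-th powers. Hence the differentials
$d(g/x_i^N)$ glue to a section $dg$ of $\Omega^1_{\PP^n}(N)$.

\begin{defi}
The \emph{critical scheme} $Z\subset\PP^n_k$ is the zero scheme of $dg$. We put
$Y^\circ=Y\setminus\pi^{-1}(Z)$.
\end{defi}

By Euler's relation $\sum x_i\,\partial g/\partial x_i=0$, the scheme $Z$ is
cut out in every standard chart by all $n+1$ partial derivatives of $g$.

\begin{lem}\label{crit}
The scheme $Z$ is finite. For each $Q\in Z$, the ring $\OO_{\PP^n,Q}$ has a
regular system of parameters $u_1,\ldots,u_n$ such that $u_1$ and $u_2$ lie in
the ideal of $Z$.
\end{lem}

\begin{proof}
With indices modulo $n+1$, the equations of $Z$ are
$$\partial g/\partial x_i=x_{i-1}^{N-1}-x_i^{N-2}x_{i+1}=0 .$$
If $x_i=0$ at a point of $Z$, then $x_{i-1}=0$, and by repetition all
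coordinates vanish. So $Z$ meets no coordinate hyperplane, and is therefore
finite. Set $x_0=1$. The equations for $i=1,2$ show that the ideal of $Z$ at
$Q$ contains
$$u_1=x_2-x_1^{2-N},\qquad u_2=x_3-x_1^{N-1}x_2^{2-N}.$$
Complete these by the functions $x_i-x_i(Q)$ for $1\leq i\leq n$, $i\neq2,3$.
The differentials of these $n$ functions at $Q$ span $dx_1,\ldots,dx_n$.
\end{proof}

We now construct Koll\'ar's form \cite{K95}. Since $N\geq n+1$, we can fix a
nonzero section $s$ of $\Omega^n_{\PP^n}(N)\simeq\OO(N-n-1)$. Take local
coordinates $u_1,\ldots,u_n$ on an open subset of a standard chart. With the
standard trivialization of $\OO(N)$, write
$$dg=\sum_i g_i\,du_i,\qquad s=h\,du_1\wedge\cdots\wedge du_n .$$
On the open set where $g_j\neq0$, the $(n-1)$-form
\begin{equation}\label{form}
\theta=(-1)^{j-1}\,\frac{h}{g_j}\,\bigwedge_{i\neq j}du_i
\end{equation}
solves the equation $dg\wedge\theta=s$. This equation does not depend on the
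coordinates or on the trivialization. Outside $Z$, the form $dg$ is part of a
local basis of $\Omega^1_{\PP^n}$, so two solutions differ locally by a form
$dg\wedge\beta$. But on $Y$ we have $dg=d(y^p)=0$. Hence the forms
$\pi^*\theta$ glue to a section
$$\omega\in H^0(Y^\circ,\Omega^{n-1}_{Y/k}).$$

\begin{defi}
Let $K/k$ be a finitely generated field extension. The \emph{value}
$\omega(P)\in\Omega^{n-1}_{K/k}$ at a point $P\in Y(K)$ is $P^*\omega$ if
$P\in Y^\circ(K)$, and $0$ otherwise.
\end{defi}

\begin{lem}\label{key}
If $P,P'\in Y(K)$ are $R$-equivalent, then $\omega(P)=\omega(P')$.
\end{lem}

\begin{proof}
Let $\varphi:\PP^1_K\to Y$ be a $k$-morphism. We must show that
$\omega(\varphi(a))$ does not depend on $a\in\PP^1(K)$. If
$\varphi^{-1}(Y^\circ)$ is empty, all these values are $0$. Otherwise
$\varphi^*\omega$ is a section of $\Omega^{n-1}_{\PP^1_K/k}$ over the dense
open set $\varphi^{-1}(Y^\circ)$. Let $c$ be any closed point outside this set,
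with local ring $\OO_c$ and uniformizer $\tau$. We claim that
\begin{equation}\label{claim}
\varphi^*\omega=\tau\alpha+d\tau\wedge\beta,\qquad
\text{with $\alpha$ and $\beta$ regular at $c$.}
\end{equation}

Let $Q=\pi(\varphi(c))\in Z$. Use the coordinates $u_i$ of Lemma \ref{crit} at
$Q$, and keep the names $u_i,g_i,h$ for the images of these functions under the
local homomorphism $\OO_{\PP^n,Q}\to\OO_c$. The $g_i$ generate the ideal of
$Z$, and the generic point of $\PP^1_K$ does not map to $Z$. So the $g_i$ are
not all zero in $\OO_c$. Choose $j$ for which the order $b\geq1$ of $g_j$ at
$c$ is least. As $g_j\neq0$ in $\OO_c$, formula \eqref{form} for this $j$
computes $\varphi^*\omega$ at the generic point.

Both $u_1$ and $u_2$ lie in $(g_1,\ldots,g_n)=(\tau^b)$, and every $u_i$
vanishes at $c$. So we can write $u_i=\tau^{e_i}w_i$ with $w_i\in\OO_c$ and
$$e_1=e_2=b,\qquad e_3=\cdots=e_n=1 .$$
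The sum $e=\sum_{i\neq j}e_i$ has $n-1\geq2$ positive terms, at least one of
them equal to $b$. Thus $e\geq b+1$. Now
$$\varphi^*\omega=\pm\frac{h\,\tau^{e}}{g_j}\,\bigwedge_{i\neq j}
\Bigl(dw_i+e_iw_i\,\frac{d\tau}{\tau}\Bigr).$$
The factor in front is divisible by $\tau$, and $d\tau/\tau$ occurs at most
once in each term of the expanded product. This proves \eqref{claim}.

By \eqref{claim}, the form $\varphi^*\omega$ is regular at $c$. Its pull-back
to $c$ is zero, because $\tau$, and hence $d\tau$, pulls back to zero. So
$\varphi^*\omega$ extends to all of $\PP^1_K$, and its pull-back to any
$a\in\PP^1(K)$ is $\omega(\varphi(a))$, whether or not $\varphi(a)$ lies in
$Y^\circ$. Lemma \ref{const} completes the proof.
\end{proof}

This gives the obstruction that we need on the special fibre.

\begin{theo}\label{special}
The scheme $Y$ is integral. If $K=k(Y)$, the generic point $\eta\in Y(K)$ is
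not $R$-equivalent to any point of $Y(k)\subset Y(K)$.
\end{theo}

\begin{proof}
By Lemma \ref{crit} we have $dg\neq0$. So in each standard chart $g$ is not a
$p$-th power in $k(\PP^n)$, and $y^p-g$ is irreducible. Hence $Y$ is integral.

In the chart $x_0=1$, the $K$-vector space $\Omega^1_{K/k}$ has generators
$dy,dx_1,\ldots,dx_n$ and the single relation $\sum g_i\,dx_i=0$, where
$g_i=\partial g/\partial x_i$. Choose $j$ with $g_j\neq0$. The $dx_i$ with
$i\neq j$ are then linearly independent, and \eqref{form} gives
$\omega(\eta)\neq0$. On the other hand, $\omega(P)=0$ for $P\in Y(k)$, since
$\Omega^{n-1}_{k/k}=0$. Now apply Lemma \ref{key}.
\end{proof}

\section{Stably irrational covers}

Complex forms of degree $mp$ whose coefficients are algebraically independent
over $\QQ$ make up the complement of countably many hypersurfaces in the space
of all forms. So the following statement implies Theorem \ref{intro}.

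\begin{theo}\label{main}
Fix a prime $p$ and integers $n\geq3$ and $m$ with $N=mp\geq n+1$. Let
$f\in\CC[x_0,\ldots,x_n]$ be a form of degree $N$. Assume that either the
coefficients of $f$ are algebraically independent over $\QQ$, or $f=g$. Then
the cover $X:y^p=f$ is smooth and is not stably rational over $\CC$. It is a
Fano variety if $m(p-1)<n+1$.
\end{theo}

\begin{proof}
\emph{Smoothness and the Fano property.} The cover is smooth if the
hypersurface $f=0$ is. For algebraically independent coefficients this holds
because the discriminant is a nonzero polynomial over $\QQ$. For $f=g$, put
$M_i=x_i^{N-1}x_{i+1}$. At a singular point we would have
$$0=x_i\,\partial g/\partial x_i=M_{i-1}+(N-1)M_i\quad\text{for all }i.$$
Hence $M_0=(1-N)^{n+1}M_0$, so $M_0=0$ and some coordinate vanishes. As in
Lemma \ref{crit}, the equations $\partial g/\partial x_i=0$ then force all
coordinates to vanish, which is impossible. Finally, by the Hurwitz formula,
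$-K_X$ is the pull-back of $\OO(n+1-m(p-1))$ under the finite map $X\to\PP^n$.
It is ample when $m(p-1)<n+1$.

\smallskip
\emph{Reduction modulo $p$.} There is a field isomorphism
$\CC\simeq\overline{\QQ}_p$ that takes $f$ to a form over $\ZZ_p$ congruent to
$g$ modulo $p$. Indeed, both fields are algebraically closed of characteristic
zero and have the cardinality of the continuum. So any isomorphism between
finitely generated subfields extends to them. If $f=g$, extend the identity of
$\QQ$. In the other case, first send the coefficients of $f$ to algebraically
independent elements of $\ZZ_p$ in the required residue classes. Such elements
exist because each class is uncountable.

We obtain a valuation $v$ on $\CC$ with value group $\QQ$, ring
$(A,\mathfrak m)$ and residue field $k=\overline{\mathbb F}_p$. The equation
$y^p=f$ defines a projective $A$-scheme $\mathcal X$. Its generic fibre is $X$,
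and its special fibre is the variety $Y$ of Section 3.

Next we extend $v$ to $F=\CC(X)$. The ring
$$S=A[x_1,\ldots,x_n,y]/(y^p-f(1,x_1,\ldots,x_n))$$
is a free $A$-module on the monomials $x^Iy^j$ with $j<p$. On $S\otimes_A\CC$
put
$$v\Bigl(\sum a_{I,j}\,x^Iy^j\Bigr)=\min v(a_{I,j}).$$
Every nonzero element of $S\otimes_A\CC$ is a constant times an element of
$S\setminus\mathfrak mS$. By Theorem \ref{special}, $S/\mathfrak mS$ is a
domain with fraction field $K=k(Y)$. Hence, as in Gauss's lemma,
$v(ab)=v(a)+v(b)$, and $v$ extends to a valuation on $F$ with value group $\QQ$
and residue field $K$. The generic point $\xi=(y:1:x_1:\cdots:x_n)\in X(F)$
reduces to the generic point $\eta\in Y(K)$. Points of $X(\CC)$ reduce to
points of $Y(k)$.

\smallskip
\emph{Conclusion.} Suppose that $X$ is stably rational. By Lemma \ref{line},
$\xi$ is $R$-equivalent to a point of $X(\CC)$. Apply Lemma \ref{newton} to
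$\mathcal X$ over the valuation ring of $F$. It shows that $\eta$ is
$R$-equivalent to a point of $Y(k)$, contrary to Theorem \ref{special}.
\end{proof}

\noindent{\it Remark.} These covers are not even retract rational. Indeed,
suppose that the identity of a dense open set $U\subset X$ factors through an
open subset $V$ of an affine space. Joining the images in $V$ of $\xi$ and of a
point of $U(\CC)$ by a line gives the conclusion of Lemma \ref{line}. The
method of \cite{CTP} also shows that $X$ is not universally $CH_0$-trivial, as
noted there after the main theorem. We do not reprove that further statement.

\medskip
\noindent{\it Remark.} The proof applies to covers $y^q=f$ of any degree
$q\geq2$ dividing $N=\deg f\geq n+1$, with $p$ any prime factor of $q$. One
still has $dg=d(y^q)=0$ on $Y$, and only the integrality of $Y$ needs another
argument. Since $Z$ is finite, $g$ has no multiple factor over $k$, so $y^q-g$
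is irreducible by Eisenstein's criterion. This recovers the assertion on stable
rationality in \cite[Theorem 1.1]{O}.

\bigskip
\noindent{\bf Examples.} The following smooth Fano varieties are defined over
$\QQ$ and are not stably rational over $\CC$.
\begin{enumerate}
\item For $(p,n,m)=(2,3,2)$, the quartic double solid
$$y^2=x_0^3x_1+x_1^3x_2+x_2^3x_3+x_3^3x_0 .$$
The very general member of this family was first treated by Voisin \cite{V}.
\item For $(p,n,m)=(2,3,3)$, the sextic double solid
$$y^2=x_0^5x_1+x_1^5x_2+x_2^5x_3+x_3^5x_0 .$$
Here the very general case is due to Beauville \cite{B}.
\item For $(p,n,m)=(2,4,3)$ and $(3,4,2)$, the double and triple covers
$$y^p=x_0^5x_1+x_1^5x_2+x_2^5x_3+x_3^5x_4+x_4^5x_0 .$$
\item For $(p,n,m)=(5,4,1)$, the quintic fourfold in $\PP^5$
$$y^5=x_0^4x_1+x_1^4x_2+x_2^4x_3+x_3^4x_4+x_4^4x_0 .$$
\end{enumerate}

\end{document}
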